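\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\hs}[1]{\|#1\|_{\mathrm{HS}}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\xd}{x^\dagger}
\newcommand{\wdag}{w^\dagger}
\newcommand{\cd}{c^\dagger}
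\newcommand{\obs}{\hat y}
\newcommand{\eps}{\varepsilon}
\newcommand{\smin}{s_{\min}}
\DeclareMathOperator{\tr}{tr}

\title{On the exponential advantage of random ensembles in Kalman inversion for nonlinear and severely ill-posed problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we ask how many evaluations of a black-box forward operator are needed to solve an ill-posed problem with optimal accuracy. For nonlinear operators satisfying the tangential cone condition, we prove that square-root ensemble Kalman inversion with a Gaussian ensemble of small spread is order optimal, whatever the degree of ill-posedness. The sample size can be selected a posteriori. It is bounded by the effective dimension of the linearized forward operator, although no derivative or adjoint is used. For a class of severely ill-posed problems with noise level $\delta$, the total cost is polylogarithmic in $1/\delta$. We show that on this class every deterministic black-box method needs a power of $1/\delta$ evaluations, even for linear operators. Moreover, in the linear case no method improves on the cost of ensemble Kalman inversion by more than a constant factor, even if it may use the adjoint. We also obtain the optimal rates under H\"older source conditions in the nonlinear case.
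\end{abstract}

\section{Introduction}

Ensemble Kalman inversion (EKI) \cite{IglLawStu13} is designed for inverse problems in which the forward model can be run, at considerable expense, but cannot be differentiated. The natural measure of its cost is therefore the number of model runs. We study this number for the operator equation
\begin{equation}\label{eq:problem}
F(\xd)=y,\qquad \norm{\obs-y}\le\delta,
\end{equation}
where $F$ maps between Hilbert spaces and only the noisy data $\obs$ are given.

Parzer and Scherzer \cite{ParSch22} showed for linear $F$ that EKI is an order optimal regularization method if the sample size $J$ grows like a power of $1/\delta$. Their argument requires the ensemble to approximate the prior covariance $C_0$ in operator norm. From this point of view, the best ensemble consists of the leading eigenvectors of $C_0$, and independent Gaussian samples are a poor choice. They note that the spectral decay of the forward operator can be exploited when the adjoint is available, and they leave the nonlinear case open.

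For nonlinear $F$, Iglesias \cite{Igl16} gave numerical evidence that EKI regularizes, and convergence as an optimization method was studied in \cite{ChaTon22,Wei22,LiuReiTon25}. The recent convergence theorems in \cite{CheHuaMaoWan26,LatLerSchWei26} concern finite-dimensional linear problems, and \cite{TieRei24} treats linear, mildly ill-posed problems with white noise. The sample sizes in \cite{AlGSan22} are governed by the effective dimension of the prior, for a single update. Meanwhile, results in numerical linear algebra \cite{DerEppMey26,HalHocTow26} show that general linear systems can be much harder to solve without the adjoint.

Our results show that a random ensemble exploits the spectral decay of the forward operator by itself, and that no deterministic choice of model runs can do so in general. For every $F$ that satisfies our assumptions, an adaptive version of EKI attains the optimal error, up to a constant, with $O((1+d)\log(1/\delta))$ model runs. Here $d$ is the effective dimension of the problem at the noise level. Consider in particular the severely ill-posed class of Section~\ref{sec:lower}, which is modelled on singular values $\exp(-j^{1/p})$. There, the number of evaluations needed for the optimal rate is as follows.

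\begin{center}
\begin{tabular}{||l|l||}
\hline
Method & Number of evaluations\\
\hline
EKI with Gaussian ensemble, nonlinear $F$ & $O(\log^{p+1}(1/\delta))$\\
EKI with Gaussian ensemble, linear $F$ & $O(\log^{p}(1/\delta))$\\
Any randomized method \emph{with} adjoint, linear $F$ & $\Omega(\log^{p}(1/\delta))$\\
Any deterministic method without adjoint, linear $F$ & $\delta^{-\Omega(1)}$\\
\hline
\end{tabular}
\end{center}

We proceed in the following order:
\begin{itemize}
\item The rest of this section fixes the notation and defines the iteration.
\item In Section~\ref{sec:subspace} we analyze EKI for a given sample size. We obtain convergence and rates, with and without source conditions.
\item In Section~\ref{sec:adaptive} we select the sample size a posteriori. This gives our main upper bound, Theorem~\ref{thm:adaptive}.
\item In Section~\ref{sec:lower} we prove the bounds in the table (Theorem~\ref{thm:complexity}) and relate our arguments to earlier work.
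\item The appendix states the two concentration results that we use.
\end{itemize}

\subsection{Notation and terminology}
\begin{enumerate}
\item $\XX$ and $\YY$ are real separable Hilbert spaces. A weighting of the data, as in \cite{ParSch22}, can be absorbed in $F$.
\item $|\cdot|$ is the Euclidean norm, $(e_j)$ is the standard basis, and $\hs{\cdot}$ is the Hilbert--Schmidt norm. For a linear map $T$ on $\R^J$ we set $\smin(T)=\min_{|v|=1}\norm{Tv}$.
\item $a\lesssim b$ means $a\le Cb$. Unless stated otherwise, $C$ depends only on the numbers $\eta$ and $\tau$ introduced below.
\end{enumerate}

\subsection{Ensemble Kalman inversion for nonlinear inverse problems}

\begin{assumption}\label{ass}
Let $x_0\in\XX$, and let $\ball$ be the closed ball of radius $\rho$ around $x_0$.
\begin{enumerate}
\item $C_0$ is an injective, positive, self-adjoint trace-class operator on $\XX$, with eigenvalues $\lambda_1\ge\lambda_2\ge\dots$.
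\item $F$ is Fr\'echet differentiable on a neighborhood of $\ball$, and $F'$ has Lipschitz constant $c_L$ on $\ball$. For some $\eta\in[0,1)$, the \emph{tangential cone condition} holds:
\begin{equation}\label{eq:tcc}
\norm{F(x')-F(x)-F'(x)(x'-x)}\le\eta\norm{F(x')-F(x)}\qquad\text{for all }x,x'\in\ball.
\end{equation}
\item $\xd=x_0+C_0^{1/2}\wdag$ with $\norm{\wdag}\le R$, where $R>0$ and $9R\norm{C_0}^{1/2}\le\rho$.
\end{enumerate}
\end{assumption}

We will often use the following consequence of \eqref{eq:tcc}:
\begin{equation}\label{eq:twosided}
(1-\eta)\norm{F(x')-F(x)}\le\norm{F'(x)(x'-x)}\le(1+\eta)\norm{F(x')-F(x)}.
\end{equation}

\begin{example}
Condition \eqref{eq:tcc} is the standard hypothesis of iterative regularization. See \cite{HanNeuSch95} for parameter identification problems that satisfy it. For an example of arbitrary ill-posedness, let $F=\Phi\circ L$, where $L$ is bounded and linear, $\Phi'$ is Lipschitz, and $\norm{\Phi'-I}\le\vartheta<1/3$. Then \eqref{eq:tcc} holds with $\eta=2\vartheta/(1-\vartheta)$.
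\end{example}

Throughout the paper we fix
\[
\tau>\Gamma:=\frac{1+\eta}{1-\eta},\qquad
\beta:=\min\Big\{1,\frac{(1-\eta)\tau-(1+\eta)}{8}\Big\},\qquad
\kappa:=\frac\beta\tau\le\frac18 .
\]

\begin{definition}[EKI]\label{de:eki}
Let a linear map $A:\R^J\to\XX$ and a radius $s\in[0,\infty]$ be given. Choose a spread $h\in(0,R]$ with $c_LhR\hs{A}^2\le2\beta\delta$.
\begin{itemize}
\item \emph{Initialization:} Set $c_0=0\in\R^J$ and $S_0=I\in\R^{J\times J}$.
\item \emph{Iteration ($k\to k+1$):} Let $x_k=x_0+Ac_k$ and $A_k=AS_k$. If $\norm{F(x_k)-\obs}\le\tau\delta$, stop and return $x_k$ (discrepancy principle). Otherwise define $B_k:\R^J\to\YY$ and the step size $t_k$ by
\[
B_ke_j=\frac{F(x_k+hA_ke_j)-F(x_k)}{h},\qquad t_k=\frac{\kappa}{\norm{B_k}^2},
\]
and set
\begin{align*}
\tilde c_{k+1}&=c_k+S_k(B_k^*B_k+t_k^{-1}I)^{-1}B_k^*(\obs-F(x_k)),\\
S_{k+1}&=S_k(I+t_kB_k^*B_k)^{-1/2}.
\end{align*}
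Let $c_{k+1}$ be the point of $\{|c|\le s\}$ closest to $\tilde c_{k+1}$ in the norm $|\cdot|_{k+1}$, where $|v|_k:=|S_k^{-1}v|$.
\end{itemize}
\end{definition}

For $s=\infty$ there is no projection. The iteration is then the square-root EKI of \cite{ParSch22}, with step sizes, and with differences of $F$ in place of the linear operator. One step costs $J+1$ evaluations of $F$. If $F$ is linear, the whole iteration costs $J+1$ evaluations, since it only involves $Fx_0$ and $FA$.

\begin{definition}[Gaussian ensemble]
We call $A$ a \emph{Gaussian ensemble} of size $J$ if $Ae_j=J^{-1/2}U_j$ with independent $U_1,\dots,U_J\sim\mathcal N(0,C_0)$.
\end{definition}

The next quantities enter only the analysis.

\begin{definition}[Effective dimension]
Let $B=F'(\xd)C_0^{1/2}$. For $\alpha>0$, set
\[
\Pi_\alpha=\alpha(B^*B+\alpha I)^{-1},\qquad
\Sigma_\alpha=C_0^{1/2}\Pi_\alpha C_0^{1/2},\qquad
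\varphi(\alpha)=\inner{\wdag}{\Pi_\alpha\wdag}^{1/2}.
\]
The \emph{effective dimension} is $d(\alpha)=\tr(I-\Pi_\alpha)$.
\end{definition}

Thus $\Sigma_\alpha$ is the posterior covariance of the linearized problem. Its norm is the smallest constant for which
\begin{equation}\label{eq:stability}
\norm{C_0^{1/2}w}^2\le\norm{\Sigma_\alpha}\big(\norm w^2+\alpha^{-1}\norm{Bw}^2\big)\qquad\text{for all }w\in\XX.
\end{equation}
We write $E_\alpha$ for the spectral projection of $B^*B$ associated with $(\alpha,\infty)$, and $m(\alpha)$ for its rank. Clearly $m(\alpha)\le2d(\alpha)$.

\begin{remark}\label{re:optimal}
For $\alpha=\delta^2/R^2$, no method can guarantee an error of smaller order than $R\norm{\Sigma_\alpha}^{1/2}$ around $\xd$, even with full knowledge of $F$. To see this, let $v$ be a unit vector at which $C_0^{1/2}\Pi_\alpha^{1/2}$ attains its norm. Put $w=(1-\eta)R\,\Pi_\alpha^{1/2}v$ and $x'=\xd+C_0^{1/2}w$. Then $\norm w\le R$, and \eqref{eq:twosided} gives $\norm{F(x')-y}\le\delta$. So the data $y$ are compatible with both $\xd$ and $x'$, while $\norm{x'-\xd}=(1-\eta)R\norm{\Sigma_\alpha}^{1/2}$.
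\end{remark}

\section{EKI as regularization in a random subspace}\label{sec:subspace}

The iterates lie in $x_0+A\R^J$. We first show that EKI fits the data quickly if this subspace contains an approximate solution with bounded coefficients. We then show that a small Gaussian ensemble provides such a point, and that all such points are close to $\xd$.

\subsection{The iteration for a fixed ensemble}

\begin{lemma}\label{le:compare}
Let Assumption~\ref{ass} hold and let $8R\norm A\le\rho$. If $x$ and $x'$ have distance at most $\rho/2$ from $x_0$, then
\[
\norm{F'(x)Av}\le\Gamma\norm{F'(x')Av}+\frac{\Gamma}{2R}\norm{F(x)-F(x')}\,|v|\qquad\text{for all }v\in\R^J.
\]
\end{lemma}

\begin{proof}
By homogeneity we may take $|v|=4R$, so that $x+Av\in\ball$. Three applications of \eqref{eq:twosided} yield
\begin{align*}
\norm{F'(x)Av}&\le(1+\eta)\big(\norm{F(x+Av)-F(x')}+\norm{F(x)-F(x')}\big)\\
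&\le\Gamma\norm{F'(x')Av}+(1+\eta)(\Gamma+1)\norm{F(x)-F(x')}.
\end{align*}
It remains to note that $(1+\eta)(\Gamma+1)=2\Gamma$.
\end{proof}

\begin{proposition}\label{pr:iteration}
Let Assumption~\ref{ass} hold and let $8R\norm A\le\rho$. Suppose that there is $\bar x=x_0+A\bar c$ with
\begin{equation}\label{eq:feasible}
|\bar c|\le\min\{s,2R\}\qquad\text{and}\qquad\norm{F(\bar x)-\obs}\le(1+\beta)\delta.
\end{equation}
Then EKI is well-defined, its iterates satisfy $|c_k-\bar c|\le|\bar c|$, and it stops after at most
\begin{equation}\label{eq:kmax}
k_{\max}:=K_1\log(2+R\norm{B_0}/\delta)
\end{equation}
steps. The constant $K_1$ depends only on $\eta$ and $\tau$.
\end{proposition}

\begin{proof}
Let $r_k=F(x_k)-\obs$, $D_k=B_kS_k^{-1}$, $T_k=\sum_{i<k}t_i$ and $\zeta=\beta\delta/R$. The update of $S_k$ gives
\begin{equation}\label{eq:metric}
|v|_k^2=|v|^2+\sum_{i<k}t_i\norm{D_iv}^2 .
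\end{equation}
In particular, $\norm{S_k}\le1$.
\begin{itemize}
\item First, we show by induction that $|c_k-\bar c|_k$ does not increase. Suppose that $|c_k-\bar c|_k\le2R$ and $\norm{r_k}>\tau\delta$. Then $|c_k|\le4R$, so $\norm{x_k-x_0}\le\rho/2$ and all points $x_k+hA_ke_j$ lie in $\ball$. Taylor's formula, applied to each column, gives
\begin{equation}\label{eq:secant}
\norm{B_k-F'(x_k)A_k}\le\frac{c_Lh}{2}\sum_j\norm{A_ke_j}^2\le\frac{c_Lh}2\hs A^2\le\zeta .
\end{equation}
Let $z=S_k^{-1}(c_k-\bar c)$, so that $|z|\le2R$ and $A_kz=x_k-\bar x$. We have
\[
r_k-B_kz=\big[F(x_k)-F(\bar x)-F'(x_k)(x_k-\bar x)\big]+\big[F(\bar x)-\obs\big]+\big[F'(x_k)A_k-B_k\big]z .
\]
We apply \eqref{eq:tcc}, \eqref{eq:feasible} and \eqref{eq:secant}, and then $1+\eta+4\beta\le(1-\eta-4\kappa)\tau$. This yields
\[
\norm{r_k-B_kz}\le\eta\norm{r_k}+(1+\eta+4\beta)\delta\le(1-4\kappa)\norm{r_k}.
\]
Hence $B_k\ne0$ and the step is well-defined.

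The quadratic function $Q(v)=|v|^2+t_k\norm{r_k+B_kv}^2$ is minimized by $v^+=S_k^{-1}(\tilde c_{k+1}-c_k)$, and
\[
Q(v^+)=t_k\inner{r_k}{(I+t_kB_kB_k^*)^{-1}r_k}\ge(1-\kappa)t_k\norm{r_k}^2 .
\]
Expanding $Q$ around $v^+$ gives $Q(-z)=Q(v^+)+|\tilde c_{k+1}-\bar c|_{k+1}^2$. Since $|\bar c|\le s$, the projection does not increase the distance to $\bar c$. Therefore
\[
|c_{k+1}-\bar c|_{k+1}^2\le Q(-z)-Q(v^+)\le|c_k-\bar c|_k^2-\kappa t_k\norm{r_k}^2 .
\]
This closes the induction. By summation, after any number $k$ of steps,
\begin{equation}\label{eq:sums}
\sum_{i<k}t_i\norm{r_i}^2\le\frac{4R^2}{\kappa},\qquad
T_k\le\frac{4R^2}{\kappa\tau^2\delta^2},\qquad T_k\zeta^2\le4\kappa\le1 .
\end{equation}

\item Next, we show that $T_k$ grows geometrically. Suppose that the step $k\to k+1$ is carried out, where $k\ge1$. For $i<k$, \eqref{eq:secant} implies $\norm{F'(x_i)Av-D_iv}\le\zeta|v|_i\le\zeta|v|_k$. With \eqref{eq:metric} and \eqref{eq:sums} we obtain
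\begin{equation}\label{eq:past}
\sum_{i<k}t_i\norm{F'(x_i)Av}^2\le4|v|_k^2\qquad\text{for all }v\in\R^J.
\end{equation}
Moreover, \eqref{eq:twosided} and $\norm{F(x_i)-F(\bar x)}\le\norm{r_i}+2\delta\le3\norm{r_i}$ give
\[
\norm{F(x_k)-F(x_i)}\le(1-\eta)^{-1}\norm{F'(x_i)A(c_k-\bar c)}+3\Gamma\norm{r_i}.
\]
By \eqref{eq:sums} and \eqref{eq:past}, it follows that $\sum_{i<k}t_i\norm{F(x_k)-F(x_i)}^2\lesssim R^2$.

We now apply Lemma~\ref{le:compare} with $x=x_k$ and $x'=x_i$, square, multiply by $t_i$, and sum over $i<k$. The result is $T_k\norm{F'(x_k)Av}^2\lesssim|v|_k^2$ for all $v$, that is, $T_k\norm{F'(x_k)A_k}^2\lesssim1$. By \eqref{eq:secant} and \eqref{eq:sums}, also $T_k\norm{B_k}^2\lesssim1$. This means that $t_k\ge cT_k$ with some $c=c(\eta,\tau)>0$.

\item Finally, after $k\ge1$ steps we have $T_k\ge(1+c)^{k-1}\kappa\norm{B_0}^{-2}$. Comparison with the upper bound for $T_k$ in \eqref{eq:sums} proves \eqref{eq:kmax}.\qedhere
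\end{itemize}
\end{proof}

If $\norm A\le\frac98\norm{C_0}^{1/2}$, then $8R\norm A\le\rho$ holds by Assumption~\ref{ass}, and \eqref{eq:secant} shows that
\[
k_{\max}\lesssim\ell_\delta:=\log\big(2+R\norm{F'(x_0)}\norm{C_0}^{1/2}/\delta\big).
\]

\subsection{Gaussian ensembles}

Let $(\psi_n)$ be an orthonormal basis of $\XX$, and let $g_{nj}$ be independent standard normal variables. For a Hilbert--Schmidt operator $T$ on $\XX$ and for $w\in\XX$, we define
\[
(TW)e_j=J^{-1/2}\sum_ng_{nj}T\psi_n,\qquad (W^*w)_j=J^{-1/2}\sum_ng_{nj}\inner w{\psi_n},\qquad j=1,\dots,J.
\]
These series converge almost surely. We realize the Gaussian ensemble as $A=C_0^{1/2}W$, so that $F'(\xd)A=BW$, and we set $\cd=W^*\wdag$.

The point of the next lemma is that $AA^*$ need not be close to $C_0$. It suffices to approximate a few normalized covariances to an accuracy $\eps$, which in our main results is a constant.

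\begin{lemma}\label{le:sampling}
Let Assumption~\ref{ass} hold. Let $\alpha>0$, $\Lambda\ge\norm{\Sigma_\alpha}^{1/2}$, $u\ge1$, $\eps\in(0,1/4]$, and
\[
D=\frac{\tr\Sigma_\alpha}{\Lambda^2}+\frac{\tr C_0}{\norm{C_0}}+u .
\]
There is an absolute constant $K_2\ge1$ with the following properties.
\begin{enumerate}
\item If $\eps^2J\ge K_2D$, then with probability at least $1-e^{-u}$ we have $\norm A\le\frac98\norm{C_0}^{1/2}$, $|\cd|\le\frac98R$, and
\begin{equation}\label{eq:error}
\norm{x-\xd}\le\Lambda\big(2|c-\cd|+\eps R+\alpha^{-1/2}\norm{F'(\xd)(x-\xd)}\big)\quad\text{for all }x=x_0+Ac.
\end{equation}
\item If $\eps^2J\ge K_2(D+d(\alpha))$, then with probability at least $1-e^{-u}$ the conclusions of part 1 hold together with the following ones. There is $\bar x=x_0+A\bar c$ with
\begin{equation}\label{eq:comparison}
|\bar c-\cd|\le2\eps R,\qquad\norm{F'(\xd)(\bar x-\xd)}\le2\eps\sqrt\alpha R .
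\end{equation}
Furthermore, $\smin(BW)\le2\sqrt\alpha$, and
\begin{equation}\label{eq:source}
|\inner{\cd}{v}|\le\varphi(\alpha)\big(\alpha^{-1/2}\norm{BWv}+2|v|\big)\qquad\text{for all }v\in\R^J.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\wdag=B^*\omega+q$ with $\omega=(BB^*+\alpha I)^{-1}B\wdag$ and $q=\Pi_\alpha\wdag$. Then $\alpha\norm\omega^2+\norm q^2=\varphi(\alpha)^2$. Consider the operators
\begin{gather*}
Z_1=\norm{C_0}^{-1/2}C_0^{1/2},\qquad Z_2=\Lambda^{-1}C_0^{1/2}\Pi_\alpha,\qquad Z_3=R^{-1}\inner{\wdag}{\cdot},\\
Z_4=\varphi(\alpha)^{-1}\inner q\cdot,\qquad Z_5=(BB^*+\alpha I)^{-1/2}B,
\end{gather*}
where $Z_4=0$ if $\varphi(\alpha)=0$. Each of them has norm at most one. Their squared Hilbert--Schmidt norms are at most $\tr C_0/\norm{C_0}$, $\tr\Sigma_\alpha/\Lambda^2$, $1$, $1$ and $d(\alpha)$, respectively.

Let $Z$ be the operator with components $Z_1,Z_2,Z_3$ for part 1, and with all five components for part 2. Then $(ZW)(ZW)^*$ is a sample covariance with mean $ZZ^*$, and $\norm{ZZ^*}\le5$. If $K_2$ is large enough, Theorem~\ref{thm:kl} shows that, with probability at least $1-e^{-u}$,
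\begin{equation}\label{eq:blocks}
\norm{(Z_iW)(Z_jW)^*-Z_iZ_j^*}\le\eps\qquad\text{for all components }Z_i,Z_j.
\end{equation}
In particular, $\norm{Z_iW}\le\sqrt{1+\eps}\le9/8$. We argue on this event.
\begin{enumerate}
\item The bounds for $Z_1W$ and $Z_3W$ are the asserted bounds for $A$ and $\cd$. The Kalman gain
\[
\mathcal K=C_0^{1/2}B^*(BB^*+\alpha I)^{-1}=\alpha^{-1/2}\,C_0^{1/2}\Pi_\alpha^{1/2}\,(B^*B+\alpha I)^{-1/2}B^*
\]
satisfies $\norm{\mathcal K}\le\Lambda\alpha^{-1/2}$ and $C_0^{1/2}=\Lambda Z_2+\mathcal KB$. Consequently,
\[
x-\xd=\Lambda Z_2W(c-\cd)+\Lambda(Z_2W\cd-Z_2\wdag)+\mathcal KF'(\xd)(x-\xd).
\]
By \eqref{eq:blocks} for $(i,j)=(2,3)$, the second term has norm at most $\Lambda\eps R$. This proves \eqref{eq:error}.

\item Let $\Xi=(BW)(BW)^*+\alpha I$ and $f=B\wdag-BW\cd$. The cases $(5,5)$ and $(5,3)$ of \eqref{eq:blocks} give
\[
\Xi\ge(1-\eps)(BB^*+\alpha I)\qquad\text{and}\qquad\norm{(BB^*+\alpha I)^{-1/2}f}\le\eps R .
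\]
Hence $c'=(BW)^*\Xi^{-1}f$ satisfies
\[
\alpha|c'|^2+\norm{BWc'-f}^2=\alpha\inner f{\Xi^{-1}f}\le4\alpha\eps^2R^2 .
\]
For $\bar c=\cd+c'$ we have $F'(\xd)(\bar x-\xd)=BWc'-f$, and \eqref{eq:comparison} follows.

Since $m(\alpha)\le2d(\alpha)<J$, there is a unit vector $v$ with $E_\alpha Wv=0$. Then $BWv$ lies in the spectral subspace of $BB^*$ associated with $[0,\alpha]$. Therefore $\norm{BWv}\le\sqrt{2\alpha}\norm{Z_5Wv}\le2\sqrt\alpha$.

Lastly, \eqref{eq:source} follows from $\cd=(BW)^*\omega+W^*q$ and $|W^*q|\le\frac98\varphi(\alpha)$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Convergence of EKI}

From now on, let $\eps_0=\min\{1/4,(1-\eta)\beta/2\}$ and $K_3=K_2/\eps_0^2$.

\begin{theorem}[Order optimality]\label{thm:fixed}
Let Assumption~\ref{ass} hold, and let $\alpha=\delta^2/R^2$ and $u\ge1$. Let $A$ be a Gaussian ensemble of size
\[
J\ge K_3\Big(d(\alpha)+\frac{\tr\Sigma_\alpha}{\norm{\Sigma_\alpha}}+\frac{\tr C_0}{\norm{C_0}}+u\Big).
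\]
Then, with probability at least $1-e^{-u}$, EKI with $s\in[2R,\infty]$ stops after $\lesssim\ell_\delta$ steps, and its output $\hat x$ satisfies
\[
\norm{\hat x-\xd}\lesssim R\norm{\Sigma_\alpha}^{1/2}.
\]
\end{theorem}

\begin{proof}
We apply part 2 of Lemma~\ref{le:sampling} with $\eps=\eps_0$ and $\Lambda^2=\norm{\Sigma_\alpha}$. Then $|\bar c|\le\frac98R+\frac12R\le2R$. By \eqref{eq:twosided} and \eqref{eq:comparison}, $\norm{F(\bar x)-y}\le2\eps_0\delta/(1-\eta)\le\beta\delta$. So \eqref{eq:feasible} holds and Proposition~\ref{pr:iteration} applies. The output $\hat x=x_0+Ac$ satisfies $|c-\cd|\le3R$ and, by the stopping rule,
\begin{equation}\label{eq:residual}
\norm{F'(\xd)(\hat x-\xd)}\le(1+\eta)(\tau+1)\delta .
\end{equation}
Inserting both bounds in \eqref{eq:error} proves the assertion.
\end{proof}

The error bound is optimal by Remark~\ref{re:optimal}. If $F'(\xd)$ is injective, then $\Pi_\alpha\to0$ strongly, and so $\norm{\Sigma_\alpha}\to0$ as $\alpha\to0$ by compactness of $C_0$. In that case EKI converges as $\delta\to0$ without any source condition.

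To treat non-unique solutions and to benefit from source conditions, we make the radius $s$ nearly minimal, as in the classical residual method.

\begin{definition}[Minimum-norm EKI]
Call $i\in\{0,\dots,2J\}$ \emph{successful} if EKI with $s=iR/J$ is well-defined and stops within $k_{\max}$ steps. Regard $i=-1$ as unsuccessful. Starting from the pair $(-1,2J)$, use bisection to find a successful $i$ such that $i-1$ is unsuccessful, and return the output for $i$. This takes $O(\log(2J))$ runs with the same $A$.
\end{definition}

\begin{theorem}\label{thm:minnorm}
Let Assumption~\ref{ass} hold, and let $\alpha\ge\delta^2/R^2$ and $u\ge1$. Let $A$ be a Gaussian ensemble of size
\begin{equation}\label{eq:Jsource}
J\ge K_3\frac{\alpha R^2}{\delta^2}\Big(d(\alpha)+2\frac{\tr C_0}{\norm{C_0}}+u\Big).
\end{equation}
Then, with probability at least $1-e^{-u}$, the output $\hat x$ of minimum-norm EKI satisfies
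\[
\norm{\hat x-\xd}\lesssim\norm{C_0}^{1/2}\big(\varphi(\alpha)+\delta\alpha^{-1/2}\big).
\]
\end{theorem}

\begin{proof}
We apply part 2 of Lemma~\ref{le:sampling} with $\Lambda^2=\norm{C_0}$ and $\eps=\eps_0\delta/(\sqrt\alpha R)$. As in the previous proof, $|\bar c|\le2R$, and \eqref{eq:feasible} holds for every $s\ge|\bar c|$. By Proposition~\ref{pr:iteration}, every $i$ with $iR/J\ge|\bar c|$ is successful. Hence the output $\hat x=x_0+Ac$ satisfies $|c|\le|\bar c|+R/J\le|\bar c|+\eps^2R$.

Let $v=c-\bar c$. By \eqref{eq:comparison} and \eqref{eq:residual}, $\norm{BWv}\lesssim\delta$. Using \eqref{eq:comparison} and \eqref{eq:source}, we find
\[
|v|^2=|c|^2-|\bar c|^2-2\inner{\bar c}v\lesssim\eps^2R^2+\varphi(\alpha)\delta\alpha^{-1/2}+(\varphi(\alpha)+\eps R)|v| .
\]
Since $\eps R\le\delta\alpha^{-1/2}$, this gives $|v|\lesssim\varphi(\alpha)+\delta\alpha^{-1/2}$. The same bound then holds for $|c-\cd|$, and \eqref{eq:error} completes the proof.
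\end{proof}

By \eqref{eq:twosided}, the solutions of $F(x)=y$ in $\ball$ form the set $\ball\cap(\xd+\ker F'(\xd))$. Thus $\xd$ minimizes $\norm{C_0^{-1/2}(x-x_0)}$ among them if and only if $\wdag\perp\ker B$.

\begin{corollary}\label{co:rates}
Let Assumption~\ref{ass} hold with $\wdag\perp\ker B$, and use Gaussian ensembles of size $J\ge\delta^{-2}$. Then the output $\hat x$ of minimum-norm EKI converges to $\xd$ in probability as $\delta\to0$. If $\wdag=(B^*B)^\mu v$ for some $\mu\in(0,1/2]$ and $v\in\XX$, then
\[
\norm{\hat x-\xd}=O\big(\delta^{\frac{2\mu}{2\mu+1}}\big)
\]
with probability tending to one.
\end{corollary}

\begin{proof}
Since $B$ is Hilbert--Schmidt, dominated convergence gives $\alpha d(\alpha)\to0$ as $\alpha\to0$. So \eqref{eq:Jsource} holds with $u=\alpha^{-1/2}$ for all sufficiently small $\alpha$. For the first claim, take $\alpha=\delta$ and note that $\varphi(\alpha)\to0$. For the second, take $\alpha=\delta^{2/(2\mu+1)}$ and use $\varphi(\alpha)\le\alpha^\mu\norm v$.
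\end{proof}

This extends the rates of \cite{ParSch22} to nonlinear problems, in probability rather than in moments. The method does not need to know $\mu$. The size $\delta^{-2}$ serves all operators at once, and \eqref{eq:Jsource} permits smaller sizes when a bound for $d(\alpha)$ is known.

\section{Adaptive ensemble Kalman inversion}\label{sec:adaptive}

The sample size in Theorem~\ref{thm:fixed} depends on the spectrum of $F'(\xd)$, which is unknown. We now show that it can be found from evaluations of $F$ alone. For this we assume that the prior is of Sobolev type.

\begin{assumption}\label{ass:decay}
There are $\gamma>1/2$ and $c_\lambda\ge1$ such that $c_\lambda^{-1}n^{-2\gamma}\le\lambda_n\le c_\lambda n^{-2\gamma}$ for all $n\ge1$.
\end{assumption}

In this section, constants may also depend on $\gamma$ and $c_\lambda$. We assume no relation between the eigenvectors of $C_0$ and the operator $F$.

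\subsection{Description of the method}

We double the sample size until the data are fitted and the ensemble contains a direction that the data do not resolve.

\begin{definition}[Adaptive EKI]
Given an integer $J_0\ge1$, do the following for $J=J_0,2J_0,4J_0,\dots$.
\begin{enumerate}
\item Draw a Gaussian ensemble $A$ of size $J$, and run EKI with $s=2R$ for at most $k_{\max}$ steps.
\item If some $B_k$ vanishes, or if the discrepancy principle is not met, pass to the next $J$.
\item Otherwise let $\hat x$ be the output, and compute $\hat Be_j=h^{-1}(F(\hat x+hAe_j)-F(\hat x))$ for $j=1,\dots,J$. Return $\hat x$ if
\begin{equation}\label{eq:test}
\smin(\hat B)\le\Gamma(\tau+4)\,\delta/R,
\end{equation}
and pass to the next $J$ if not.
\end{enumerate}
\end{definition}

\subsection{Convergence analysis}

\begin{lemma}\label{le:posterior}
Under Assumptions~\ref{ass} and~\ref{ass:decay}, for all $\alpha>0$ and $J\ge1$,
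\[
\norm{\Sigma_\alpha}\ge\tfrac12\lambda_{m(\alpha)+1}\qquad\text{and}\qquad\tr\Sigma_\alpha\lesssim J\max\{\norm{\Sigma_\alpha},\lambda_J\}.
\]
\end{lemma}

\begin{proof}
The span of the first $m(\alpha)+1$ eigenvectors of $C_0$ contains a unit vector $x$ with $E_\alpha C_0^{1/2}x=0$. Since $\Pi_\alpha\ge\frac12(I-E_\alpha)$, we get $\inner{\Sigma_\alpha x}x\ge\frac12\norm{C_0^{1/2}x}^2\ge\frac12\lambda_{m(\alpha)+1}$. Next, $\Sigma_\alpha\le C_0$ implies $\tr\Sigma_\alpha\le J\norm{\Sigma_\alpha}+\sum_{n>J}\lambda_n$, and the last sum is $\lesssim J\lambda_J$.
\end{proof}

\begin{theorem}[Accuracy and cost of adaptive EKI]\label{thm:adaptive}
Let Assumptions~\ref{ass} and~\ref{ass:decay} hold, and let $\alpha=\delta^2/R^2$. There are constants $J_*,c>0$, depending only on $\eta,\tau,\gamma,c_\lambda$, such that for $J_0\ge J_*$ the following holds with probability at least $1-e^{-cJ_0}$.
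\begin{enumerate}
\item Adaptive EKI terminates with a sample size $J\lesssim d(\alpha)+J_0$.
\item It evaluates $F$ at $\lesssim(d(\alpha)+J_0)\,\ell_\delta$ points in total. For linear $F$, the factor $\ell_\delta$ can be omitted.
\item Its output satisfies $\norm{\hat x-\xd}\lesssim R\norm{\Sigma_\alpha}^{1/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\theta=1/(4K_3)$ and $m=m(\alpha)$, and take $J_*$ so large that $\theta J_*\ge\tr C_0/\norm{C_0}$.
\begin{itemize}
\item First, we define the good event. For each $J=2^iJ_0$ we use Lemma~\ref{le:sampling} with $\eps=\eps_0$, $u=\theta J$ and $\Lambda=\Lambda_J$, where
\[
\Lambda_J^2:=\max\Big\{\norm{\Sigma_\alpha},\frac{\tr\Sigma_\alpha}{\theta J}\Big\}\lesssim\max\{\norm{\Sigma_\alpha},\lambda_J\}
\]
by Lemma~\ref{le:posterior}. Then $D\le3\theta J$. Hence part 1 of Lemma~\ref{le:sampling} applies to every $J$, and part 2 applies whenever $\theta J\ge d(\alpha)$.

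In an orthonormal basis of the range of $E_\alpha$, the map $\sqrt JE_\alpha W$ is a standard Gaussian $m\times J$ matrix. By Theorem~\ref{thm:ds}, with probability at least $1-e^{-J/2}$,
\begin{equation}\label{eq:smin}
\smin(BW)\ge\sqrt\alpha\,\smin(E_\alpha W)\ge\sqrt\alpha\big(\sqrt{m/J}-2\big).
\end{equation}
For $m<J$ this bound is trivial. The failure probabilities sum to at most $\sum_J(e^{-\theta J}+e^{-J/2})\le e^{-cJ_0}$ if $J_*$ is large. From now on, suppose that none of these failures occurs. Since $|c_k|\le2R$, all runs then stay in $\ball$.

\item Next, we compare $\hat B$ with $BW$. Suppose that a run meets the discrepancy principle at $\hat x$. Then $\norm{F(\hat x)-y}\le(\tau+1)R\sqrt\alpha$, and $\norm{\hat B-F'(\hat x)A}\le\sqrt\alpha$ as in \eqref{eq:secant}. We apply Lemma~\ref{le:compare} to $\hat x$ and $\xd$, in both orders, and obtain
\begin{equation}\label{eq:both}
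\begin{aligned}
\smin(\hat B)&\le\Gamma\smin(BW)+\Gamma(\tau+2)\sqrt\alpha,\\
\smin(BW)&\le\Gamma\smin(\hat B)+\Gamma(\tau+2)\sqrt\alpha .
\end{aligned}
\end{equation}

\item We now prove termination. If $\theta J\ge d(\alpha)$, then \eqref{eq:feasible} holds as in the proof of Theorem~\ref{thm:fixed}, so the run meets the discrepancy principle within $k_{\max}$ steps. Moreover, $\smin(BW)\le2\sqrt\alpha$, so \eqref{eq:test} follows from \eqref{eq:both}. The final size is therefore at most $\max\{J_0,2d(\alpha)/\theta\}$. A run of size $J$ costs $\lesssim J\ell_\delta$ evaluations, and $J+1$ evaluations if $F$ is linear. Summing the geometric series proves claims 1 and 2.

\item Finally, suppose that $\hat x=x_0+Ac$ is returned at some size $J$, possibly a smaller one. By \eqref{eq:test} and \eqref{eq:both}, $\smin(BW)\lesssim\sqrt\alpha$. Then \eqref{eq:smin} gives $m\lesssim J$. By Assumption~\ref{ass:decay} and Lemma~\ref{le:posterior}, $\lambda_J\lesssim\lambda_{m+1}\le2\norm{\Sigma_\alpha}$, and hence $\Lambda_J^2\lesssim\norm{\Sigma_\alpha}$. Since $|c-\cd|\le4R$, claim 3 follows from \eqref{eq:error} and \eqref{eq:residual}.\qedhere
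\end{itemize}
\end{proof}

\section{The complexity of severely ill-posed problems}\label{sec:lower}

We now compare adaptive EKI with all other methods that access the forward operator by evaluations.

\subsection{Description of the problem class}

Let $\XX$ and $\YY$ have orthonormal bases $(e_j)_{j\ge1}$ and $(f_j)_{j\ge0}$. Let $C_0e_j=j^{-2\gamma}e_j$ with $\gamma>1/2$, and let $x_0=0$ and $R=1$. Fix $p>0$, and set
\[
\ell(\alpha)=1+\log(1/\alpha),\qquad\sigma_j=\exp(-j^{1/p}).
\]

\begin{definition}
The class $\mathcal L_M$ consists of all linear $L:\XX\to\YY$ with $\norm L\le M$ for which $B=LC_0^{1/2}$ satisfies
\[
d(\alpha)\le M\ell(\alpha)^p\qquad\text{and}\qquad\norm{\Sigma_\alpha}\le M\ell(\alpha)^{-2p\gamma}\qquad\text{for all }\alpha\in(0,1].
\]
A \emph{problem} consists of $L\in\mathcal L_M$, a solution $\xd=C_0^{1/2}\wdag$ with $\norm{\wdag}\le1$, and data with $\norm{\obs-L\xd}\le\delta$. A \emph{method} knows $\obs$, $\delta$ and the class. It evaluates $L$ at points that may depend on all earlier results, and then returns some $\hat x\in\XX$. Its other computations are free.
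\end{definition}

The first condition expresses severe ill-posedness. By \eqref{eq:stability}, the second is a logarithmic stability estimate. The model case is $B_\sigma e_j=\sigma_jf_j$, see Lemma~\ref{le:class} below. By Remark~\ref{re:optimal} with $\xd=0$ and by Lemma~\ref{le:posterior}, no method has a better rate than $\log^{-p\gamma}(1/\delta)$ on this class. In this section, constants may also depend on $p$, $\gamma$ and $M$.

\begin{theorem}\label{thm:complexity}
Let $M$ be sufficiently large in terms of $p$ and $\gamma$. Let $\delta\in(0,1/2]$ and $N\ge1$.
\begin{enumerate}
\item For every problem, with probability at least $0.99$, adaptive EKI with a suitable constant $J_0$ achieves
\[
\norm{\hat x-\xd}\lesssim\log^{-p\gamma}(1/\delta)
\]
with $O(\log^p(1/\delta))$ evaluations. For nonlinear $F$ satisfying Assumption~\ref{ass} with $F'(\xd)\in\mathcal L_M$ and $\norm{F'(x_0)}\le M$, the same holds with $O(\log^{p+1}(1/\delta))$ evaluations.
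\item For every deterministic method that evaluates $L$ at most $N$ times, there is a problem with exact data for which
\[
\norm{\hat x-\xd}\gtrsim\log^{-p\gamma}(2N).
\]
\item For every randomized method that evaluates $L$ and $L^*$ at most $N$ times in total, there is a problem with exact data for which, with probability at least $4/5$,
\[
\norm{\hat x-\xd}\gtrsim N^{-\gamma}.
\]
\end{enumerate}
Consequently, to guarantee the error $C\log^{-p\gamma}(1/\delta)$, a method as in part 2 needs $N\ge\frac12\delta^{-c}$. A method as in part 3 that does so with probability greater than $1/5$ needs $N\ge c\log^p(1/\delta)$. Here $c>0$ depends on $C$ but not on $\delta$.
\end{theorem}

Part 1 is Theorem~\ref{thm:adaptive} with $\alpha=\delta^2$. For the other two parts we need a supply of operators in $\mathcal L_M$.

\begin{lemma}\label{le:class}
Let $a>0$, and suppose that
\[
a\sum_j\sigma_j^4w_j^2\le\norm{Bw}^2\le\sum_j\sigma_{\lceil j/2\rceil}^2w_j^2\qquad\text{for all }w=\sum_jw_je_j\in\XX.
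\]
Then $BC_0^{-1/2}$ extends to an element of $\mathcal L_M$, where $M$ depends only on $a$, $p$ and $\gamma$.
\end{lemma}

\begin{proof}
The norm is at most $\sup_jj^\gamma\sigma_{\lceil j/2\rceil}<\infty$. Let $\ell=\ell(\alpha)$. Since $\sigma_i\le\alpha$ for $i\ge\ell^p$, we have
\[
d(\alpha)\le2\sum_i\min\{1,\sigma_i^2/\alpha\}\le2\ell^p+2\sum_i\sigma_i .
\]
By the characterization \eqref{eq:stability}, $\norm{\Sigma_\alpha}\le\sup_jj^{-2\gamma}\alpha/(\alpha+a\sigma_j^4)$. The terms with $j\ge(\ell/8)^p$ are at most $(\ell/8)^{-2p\gamma}$. For the other terms $\sigma_j^4\ge e^{-\ell/2}$, so they are at most $a^{-1}e^{1-\ell/2}$.
\end{proof}

\subsection{Deterministic methods}

The idea is to couple a direction $v$ that the method never probes to a low mode $e_n$. The sign of the coupling remains invisible, but it determines the $e_n$-component of the solution.

\begin{proof}[Proof of Theorem~\ref{thm:complexity}, part 2]
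Choose $n\lesssim\log^p(2N)$ with $\sigma_n(n+N+1)^\gamma\le1$. Run the method with the data $\obs=\sigma_nf_0/\sqrt2$, and answer its first $N$ queries using $L_\sigma=B_\sigma C_0^{-1/2}$. There is a unit vector $v$ in the span of $e_{n+1},\dots,e_{n+N+1}$ such that $C_0^{-1/2}v$ is orthogonal to all query points. Define
\[
B_\pm w=B_\sigma\tilde w+\inner wv\sigma_nf_0,\qquad\text{where}\quad\tilde w=w-\inner wv(v\mp e_n).
\]
The corresponding forward operators are
\[
L_\pm x=L_\sigma x+\inner x{C_0^{-1/2}v}\,(\sigma_nf_0-B_\sigma v\pm\sigma_nf_n).
\]
They agree with $L_\sigma$ at all query points. The unit vectors $\wdag_\pm=(v\mp e_n)/\sqrt2$ satisfy $B_\pm\wdag_\pm=\obs$. So the method returns the same $\hat x$ for both problems, while their solutions have distance $\sqrt2n^{-\gamma}$. For one of them the error is at least $n^{-\gamma}/\sqrt2\gtrsim\log^{-p\gamma}(2N)$.

It remains to verify that $L_\pm\in\mathcal L_M$. Lemma~\ref{le:class} applies to $B_\sigma$, and $\norm{L_\pm-L_\sigma}\le3$ by the choice of $n$. Since $B_\pm-B_\sigma$ has rank one, the $(j+1)$-th singular value of $B_\pm$ is at most $\sigma_j$. So the effective dimension increases by at most one.

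For the stability estimate, let $\Lambda^2$ be the constant in \eqref{eq:stability} for $B_\sigma$. We have $\norm{\tilde w}\le3\norm w$ and $\norm{B_\pm w}^2=\norm{B_\sigma\tilde w}^2+\inner wv^2\sigma_n^2$. Applying \eqref{eq:stability} for $B_\sigma$ to $\tilde w$ and to $\inner wve_n$, we obtain
\[
\norm{C_0^{1/2}w}\le\norm{C_0^{1/2}\tilde w}+2|\inner wv|\,\norm{C_0^{1/2}e_n}\le5\Lambda\big(\norm w^2+\alpha^{-1}\norm{B_\pm w}^2\big)^{1/2}.
\]
Thus $\norm{\Sigma_\alpha}$ increases by at most the factor $25$.
\end{proof}

\begin{remark}
A power of $1/\delta$ is also sufficient for deterministic methods. Let $Ae_j=C_0^{1/2}e_j$ for $j\le J$, as in the SVD-EKI of \cite{ParSch22}, and let $\bar c$ consist of the first $J$ coordinates of $\wdag$. Then \eqref{eq:feasible} holds once $MJ^{-\gamma}\le\beta\delta$, and Proposition~\ref{pr:iteration} and \eqref{eq:stability} give the optimal rate. Since the lower bound concerns the worst case, it is consistent with the good performance of SVD-EKI in the tomography experiments of \cite{ParSch22}.
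\end{remark}

\subsection{Methods with access to the adjoint}

\begin{lemma}\label{le:kernel}
Let $H\in\R^{n\times(n+1)}$ have independent standard normal entries, and let $z$ be a unit vector spanning its kernel. Suppose that a randomized algorithm computes a unit vector $\hat z$ from $q<n$ adaptively chosen products with $H$ or $H^\top$. Then
\[
\EE\inner{\hat z}z^2\le\frac{q+1}{n-q}.
\]
\end{lemma}

\begin{proof}
We may condition on the internal randomness of the algorithm. We maintain subspaces $V\subset\R^{n+1}$ and $U\subset\R^n$, initially zero, and reveal $H$ on $V$ and $H^\top$ on $U$. At a query $Hv$ we add $v$ to $V$, and then $Hv$ to $U$. At a query $H^\top u$ we add $u$ to $U$. Thus $HV\subset U$ and $\dim U\le q$ after each query.

Conditionally on what has been revealed, the block $H_\perp:V^\perp\to U^\perp$ of $H$ is standard Gaussian. This follows by induction: each enlargement of $V$ or $U$ reveals one column or row of the current block, in an orthonormal basis determined by the past.

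Consider the subspace $Y=\{w\in V^\perp:P_UHw\in HV\}$, where $P_U$ is the orthogonal projection onto $U$. It is determined by the revealed information. Since $\ker H$ is almost surely a line, $\dim HV\ge\dim V-1$, and so
\[
\dim Y\ge(n+1-\dim V)-(\dim U-\dim HV)\ge n-q .
\]
A vector $w\in V^\perp$ belongs to the projection of $\ker H$ onto $V^\perp$ if and only if $Hw\in HV$. Hence this projection equals $Y\cap\ker H_\perp$. It has dimension at most one, and its conditional law is invariant under the orthogonal group of $Y$. Therefore every unit vector $v\perp V$ that is determined by the past satisfies $\EE[\inner zv^2\mid\text{past}]\le1/(n-q)$.

We treat $\hat z$ as a last query of $H$. Then $\hat z$ lies in the span of at most $q+1$ orthonormal vectors of this kind. Summing over them proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}, part 3]
Write $H=[G\;g]$ with $G\in\R^{n\times n}$, and let $\xi=G^{-1}g$. Then $z=\pm(\xi,-1)/\sqrt{1+|\xi|^2}$. For an absolute constant $K$, the event
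\[
\mathcal E=\Big\{\norm G\le K\sqrt n,\quad\smin(G)\ge K^{-1}n^{-3/2},\quad K^{-1}\sqrt n\le|\xi|\le K\sqrt n\Big\}
\]
has probability at least $9/10$ for all $n$. Indeed, the first bound follows from Theorem~\ref{thm:ds}. For the second, the reciprocal length of each row of $G^{-1}$ is the distance of one column of $G$ from the span of the others. This is the modulus of a standard normal variable, and a union bound applies. For the third, $z$ spans a uniformly distributed line, so $|\xi|^2$ is distributed as a ratio of independent $\chi^2_n$ and $\chi^2_1$ variables.

Let $n=\lceil\max\{21(N+2),2K^2\}\rceil$. Let $B$ be obtained from $B_\sigma$ by replacing the block with indices $n+1,\dots,2n$ by $\sigma_nG/(K\sqrt n)$. Let $\wdag=\xi/(K\sqrt n)$, supported on these indices. On $\mathcal E$, the singular values of the block lie in $[\sigma_n/(Kn)^2,\sigma_n]$, so Lemma~\ref{le:class} applies with a constant $a$ independent of $n$. Also $K^{-2}\le|\wdag|\le1$ on $\mathcal E$. Thus every $H\in\mathcal E$ defines a problem, with exact data $\obs=\sigma_ng/(K^2n)$.

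The data cost one product with $H$, and each evaluation of $L$ or $L^*$ costs one product with $H$ or $H^\top$. Outside $\mathcal E$ we stop the method after $N$ evaluations, with an arbitrary output if necessary. Let $\hat w=(j^\gamma\inner{\hat x}{e_j})_{n<j\le2n}$ and $\hat z=(\hat w/|\hat w|,0)$, with $\hat z$ arbitrary if $\hat w=0$. If $\mathcal E$ occurs and $|\hat w-\wdag|\le|\wdag|/2$, then
\[
\inner{\hat z}z^2\ge\frac34\cdot\frac{|\xi|^2}{1+|\xi|^2}\ge\frac12 .
\]
By Lemma~\ref{le:kernel} with $q=N+1$ and Markov's inequality, this has probability at most $1/10$. Hence, with probability at least $4/5$, the event $\mathcal E$ occurs and
\[
\norm{\hat x-\xd}\ge(2n)^{-\gamma}|\hat w-\wdag|\ge\frac{(2n)^{-\gamma}}{2K^2}\gtrsim N^{-\gamma}.
\]
By Fubini's theorem, the same probability bound holds for some fixed $H\in\mathcal E$.
\end{proof}

\subsection{General remarks}

\subsubsection*{Relation to other iterative methods}
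Error monotonicity under \eqref{eq:tcc} is the basis of the analysis of the Landweber and Levenberg--Marquardt methods \cite{HanNeuSch95,Han97}. In Proposition~\ref{pr:iteration} it holds in the norm of the inverse ensemble covariance. This is the classical Lyapunov function of recursive least squares, which also underlies the online Newton method \cite{HazAgaKal07}. Shrinking an ensemble in order to approximate derivatives is known from iterative ensemble Kalman filters \cite{BocSak12}.

\subsubsection*{Relation to randomized linear algebra}
That Gaussian samples capture the range of an operator is the principle behind \cite{HalMarTro11}. That about $d(\alpha)$ samples suffice to fit the data is known for random features \cite{Bac17,RudRos17}, and \eqref{eq:comparison} is an estimate of this kind. For inverse problems one also needs \eqref{eq:error}, which controls the error in the parameter. Hiding a perturbation orthogonally to the queries is the usual way to obtain deterministic lower bounds, see \cite{HalHocTow26}. Here it has to be done without changing the degree of ill-posedness or the stability estimate. Lemma~\ref{le:kernel} uses the conditioning technique of \cite{BraHazSimWoo20}. Related bounds for linear systems are proved in \cite{DerEppMey26}.

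\section{Conclusions}

We have shown that EKI with a Gaussian ensemble regularizes nonlinear problems with optimal accuracy, at a sample size determined by the number of directions that the data resolve. For severely ill-posed problems, randomness gives an exponential saving over every deterministic black-box method. In the linear case it compensates fully, up to a constant, for the missing adjoint.

The nonlinear theory is local and rests on the tangential cone condition. It uses a spread proportional to $\delta$, so it does not cover ensembles with the full spread of the prior, and it assumes exact evaluations of $F$. For nonlinear operators, our upper and lower bounds for randomized methods differ by one factor $\log(1/\delta)$. We do not know whether this factor is necessary.

\appendix
\section{Appendix: Gaussian concentration}

\begin{theorem}[Koltchinskii--Lounici \cite{KolLou17}]\label{thm:kl}
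Let $X_1,\dots,X_J$ be independent centered Gaussian random elements of a separable Hilbert space with covariance $\Sigma\ne0$, and let $r=\tr\Sigma/\norm\Sigma$. There is an absolute constant $C$ such that, for every $u\ge1$, with probability at least $1-e^{-u}$,
\[
\Big\|\frac1J\sum_{j=1}^JX_j\otimes X_j-\Sigma\Big\|\le C\norm\Sigma\max\Big\{\sqrt{\frac{r+u}J},\frac{r+u}J\Big\}.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem II.13]{DavSza01}}]\label{thm:ds}
Let $G\in\R^{m\times J}$, $m\ge J$, have independent standard normal entries, and let $t>0$. Each of the inequalities
\[
\smin(G)\ge\sqrt m-\sqrt J-t,\qquad\norm G\le\sqrt m+\sqrt J+t
\]
holds with probability at least $1-e^{-t^2/2}$.
\end{theorem}

\end{document}
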